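\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\de{\partial}
\def\uu{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[An inviscid characterization of enhanced dissipation]{An inviscid characterization of enhanced dissipation time-scales, and their universality}
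\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mixing rates bound enhanced dissipation time-scales from above, but do not determine them. We identify the inviscid information that does. For an arbitrary bounded, time-dependent incompressible flow, we give an exact formula for the advection-diffusion solution operator, and for each of its singular values, in terms of approximate solutions of the transport equation. As a result, dissipation at any prescribed time-scale is equivalent to a single interpolation inequality for the transport operator, in which the diffusivity does not appear. The constants in the equivalence are numerical.

The formula is self-dual, and this makes dissipation universal. Up to constants, the time-scale is the same for the Laplacian, for measurable or nonlinear uniformly elliptic diffusions, for pulsed diffusion and, under a rank condition, for diffusion acting in only some directions. It is a bi-Lipschitz invariant of the particle flow, and faster stirring can at most double it. As an application, we find a time-periodic Lipschitz flow on the two-torus for which diffusion in one direction dissipates all mean-free data in the optimal time $O(|\ln\nu|)$.
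\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the time that a stirred, weakly diffusing scalar needs to lose a fixed fraction of its energy. Let $M$ be a closed connected Riemannian manifold, for instance $\T^2$, and let $\uu\in L^\infty(\R\times M)$ be divergence-free. For $\nu>0$ and mean-free data, denote by $S_\nu(t,s)$ the solution operator of
\begin{equation}\label{eq:AD}
\de_tf+\uu\cdot\nabla f=\nu\Delta f .
\end{equation}
The \emph{dissipation time} is
\begin{equation}\label{eq:tau}
\tau(\nu)=\inf\big\{T>0:\ \|S_\nu(s+T,s)\|_{L^2\to L^2}\le \e^{-1}\text{ for all }s\big\}.
\end{equation}
It is always $O(\nu^{-1})$, and one speaks of \emph{enhanced dissipation} when it is much smaller. We want to read off $\tau(\nu)$ from the transport operator $\cT=\de_t+\uu\cdot\nabla$ alone.

\subsection{Mixing and enhanced dissipation}
For steady Lipschitz flows the qualitative question was settled by Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ}: $\nu\tau(\nu)\to0$ exactly when $\uu\cdot\nabla$ has no nonconstant eigenfunction in $H^1$. See \cite{KSZ} for time-periodic flows. Coti Zelati, Delgadino and Elgindi \cite{CZDE}, and independently Feng and Iyer \cite{FI}, made one direction quantitative. Suppose that $\uu$ is Lipschitz and that inviscid solutions with $H^1$ data decay in $H^{-1}$, uniformly in the initial time. By \cite{CZDE}, the rate $t^{-p}$ gives $\tau\lesssim\nu^{-2/(2+p)}$, and the rate $\e^{-t^p}$ gives $\tau\lesssim|\ln\nu|^{2/p}$.

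These implications cannot be reversed, since a flow can enhance dissipation without being weakly mixing \cite{CKRZ}. They also lose in most cases where the answer is known. Sharp time-scales have been obtained by methods tailored to shear flows \cite{BCZ}, stochastic fluid models \cite{BBPS}, alternating piecewise linear shears \cite{ELM} and contact Anosov flows \cite{TZ}. Moreover, without a Lipschitz bound, a uniform exponential mixing rate is compatible with $\tau\sim\nu^{-1}$ \cite{CIRS}.

\subsection{Fundamental problem}
Find a property of $\cT$ that is both necessary and sufficient for a given bound on $\tau(\nu)$. Then decide which features of the model matter: the form of the diffusion, the velocity field, or only the motion of the particles.

\subsection{The main results}
We use functions $g(t,x)$ that need not solve any equation, and measure their size and their failure to be transported by
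\[
X(g)=\|g\|_{L^2_t\dot H^1},\qquad Y(g)=\|\cT g\|_{L^2_t\dot H^{-1}}.
\]
Neither quantity involves $\nu$. The precise statements are given in an abstract setting in Section \ref{sec:abs}.

\medskip
\noindent\textbf{Exact formula} [Theorem \ref{thm:exact}]. For every $\nu>0$ and $t_0<t_1$,
\[
\frac{1-\|S_\nu(t_1,t_0)\|}{1+\|S_\nu(t_1,t_0)\|}=\inf_g\frac{\nu X(g)^2+\nu^{-1}Y(g)^2}{\|g(t_0)\|_{L^2}^2+\|g(t_1)\|_{L^2}^2},
\]
with $X$ and $Y$ computed on $[t_0,t_1]$. The other singular values are the higher min-max values of the same quotient.

\medskip
\noindent\textbf{Inviscid characterization} [Theorem \ref{thm:iff}]. Let $q\in[0,1]$. Then $\tau(\nu)\lesssim\nu^{-q}$ for $\nu\le1$ \emph{if and only if}
\begin{equation}\label{eq:nashq}
\|g\|_{L^2(\R\times M)}^2\lesssim X(g)^{1+q}\,Y(g)^{1-q}\qquad\text{for all mean-free }g.
\end{equation}
There is such an equivalence for every possible time-scale. For example, $\tau(\nu)\lesssim|\ln\nu|$ as $\nu\to0$ if and only if $\|g\|^2_{L^2}\lesssim XY\ln(\e+X/Y)$.

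\medskip
\noindent\textbf{Spectral representation} [Theorem \ref{thm:stieltjes}]. To each datum and time interval there corresponds a positive measure $\rho$, independent of $\nu$, such that the dissipated energy lies between one and two times $\int\frac{2\nu\kappa}{\nu^2+\kappa^2}\,\dd\rho(\kappa)$, for all $\nu>0$.

\medskip
\noindent\textbf{Universality} [Corollary \ref{cor:amp}, Theorems \ref{thm:rough}, \ref{thm:lag} and \ref{thm:deg}]. The dissipation time changes by a bounded factor if $\Delta$ is replaced by any measurable uniformly elliptic operator in divergence form. For Lipschitz flows, the same is true of $1+\tau$ if diffusion is applied in pulses, or if the particle flow is replaced by a bi-Lipschitz conjugate one. Under a rank condition it remains true if diffusion acts in only some directions. Running any stirring protocol faster multiplies $\tau$ by at most $2$.

\medskip
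\noindent\textbf{Diffusion in one direction} [Corollary \ref{cor:oneD}]. There is a time-periodic Lipschitz flow on $\T^2$ for which $\de_tf+\uu\cdot\nabla f=\nu\de_y^2f$ has dissipation time of order $|\ln\nu|$.

\begin{remark}[Closest earlier work]
The functional $\nu X^2+\nu^{-1}Y^2$ is that of the Brezis--Ekeland principle \cite{BE,Gh}. Related symmetrizations are standard for effective diffusivities and heat transport \cite{FP,DT,Ku}, and Theorem \ref{thm:stieltjes} is a finite-time relative of the Stieltjes formula in \cite{AM}. The Cayley transform below is the usual passage between scattering and impedance in network theory.

For steady flows, Wei \cite{Wei} showed that $\tau$ is comparable to a resolvent bound for the \emph{viscous} operator, and Corollary \ref{cor:steady} is a symmetrized form of this. Singular value gaps are used in a similar way in \cite{EL,SW}. Inequalities of the type \eqref{eq:nashq} serve as sufficient conditions for shear flows in \cite{ABN}, and space-time Poincar\'e inequalities do so for kinetic equations in \cite{AAMN}. The first-order expansion of singular values as $\nu\to0$, at fixed time, is studied in \cite{KS}. To our knowledge, the exact formula for the singular values, the equivalence for general flows and the universality theorems are new.
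\end{remark}

\begin{remark}[What is not proved]
Our arguments characterize time-scales and transfer them between models. They do not create a new mixing mechanism. In particular, we do not settle what we regard as the main open problem in this area, the existence of a $C^\infty$ time-periodic exponential mixer on $\T^2$. Its steady counterpart on $\T^3$ was recently constructed in \cite{JZ}.
\end{remark}

\subsection{Structure of the article}
Section \ref{sec:abs} contains the exact formula, the characterization and the spectral representation. Section \ref{sec:passive} applies them to passive scalars with elliptic diffusion. Degenerate diffusion is treated in Section \ref{sec:deg}.

\section{The abstract result}\label{sec:abs}

\subsection{The functional setting}
Let $H$ be a separable complex Hilbert space with norm $\|\cdot\|$. Let $A$ be self-adjoint with compact resolvent and least eigenvalue $\lambda_1>0$, and put $\|\phi\|_{H^s}=\|A^{s/2}\phi\|$. The bracket $\ip{\cdot}{\cdot}$ denotes both the scalar product and the duality between $H^1$ and $H^{-1}$.

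Let $B(t):H^1\to H^{-1}$, $t\in\R$, be weakly measurable, uniformly bounded and antisymmetric:
\[
\ip{B(t)\phi}{\psi}=-\ip{\phi}{B(t)\psi}.
\]
We make no assumption on the commutator of $A$ and $B$, and no constant in this section depends on the size of $B$. With $\cT=\de_t+B(t)$, the viscous problem is
\begin{equation}\label{eq:abs}
\cT f+\nu Af=0.
\end{equation}
Equation \eqref{eq:AD} corresponds to $H=L^2_0(M)$, the mean-free functions, with $A=-\Delta$ and $B=\uu\cdot\nabla$. Fractional diffusions of order at least one are covered as well.

For an interval $I$, let $\cW(I)$ be the space of $g\in L^2(I;H^1)$ with $\de_tg\in L^2(I;H^{-1})$. On it we define
\[
X(g)=\|g\|_{L^2(I;H^1)},\qquad Y(g)=\|\cT g\|_{L^2(I;H^{-1})},\qquad \cE_\nu(g)=\nu X(g)^2+\nu^{-1}Y(g)^2 .
\]
We call $\cE_\nu(g)$ the \emph{action} of $g$, and write $\cE_\nu(g,w)$ for the associated Hermitian form. It is a Hilbert scalar product on $\cW(I)$.

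\subsection{Basic properties of solutions}
We recall some facts from \cite[Chapter 3]{LM}. The space $\cW(I)$ embeds in $C(\bar I;H)$, and for $I=[t_0,t_1]$ we write $\gamma g=(g(t_0),g(t_1))$. Since $B$ is antisymmetric,
\begin{equation}\label{eq:green}
\int_{t_0}^{t_1}\big(\ip{\cT g}{w}+\ip{g}{\cT w}\big)\dd t=\ip{g}{w}\Big|_{t_0}^{t_1},\qquad g,w\in\cW(I).
\end{equation}
For each $f(t_0)\in H$, equation \eqref{eq:abs} has a unique solution $f(t)=S_\nu(t,t_0)f(t_0)$ in $\cW(I)$, and
\begin{equation}\label{eq:energy}
\|f(t_0)\|^2-\|f(t_1)\|^2=2\nu X(f)^2=\cE_\nu(f).
\end{equation}
The operator $S_\nu(t_1,t_0)$ is compact, with norm at most $\e^{-\nu\lambda_1(t_1-t_0)}$.

The equation $\cT h=\nu Ah$ is well posed backward in time. By \eqref{eq:green}, its solution is $h(t)=S_\nu(t_1,t)^*h(t_1)$.

We define $\tau(\nu)$ by \eqref{eq:tau}. By strong continuity, the infimum is positive and attained. A problem posed only for $t\ge0$ can be extended by $B(-t)=-B(t)$. This replaces solution operators by their adjoints at negative times, and so at most doubles $\tau$.

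\subsection{The Cayley form of a contraction}
Let $S$ be an operator on $H$ with $\|S\|<1$, and write $\cD_S(a)=\|a\|^2-\|Sa\|^2$ for the dissipated energy. On $H\times H$ define the self-adjoint operators
\[
\Sigma_S(a,b)=(S^*b,Sa),\qquad Q_S=(1-\Sigma_S)(1+\Sigma_S)^{-1}.
\]
The operator $Q_S$ is positive and invertible. We denote its quadratic form by $Q_S[a,b]$.

\begin{lemma}\label{lem:cayley}
For all $a,b,\alpha,\beta\in H$:
\begin{enumerate}
\item[(a)] $Q_S[\alpha+S^*\beta,\,S\alpha+\beta]=\cD_S(\alpha)+\cD_{S^*}(\beta)$.
\item[(b)] $Q_S^{-1}=JQ_SJ$, where $J(a,b)=(a,-b)$.
\item[(c)] The bottom of the spectrum of $Q_S$ is $(1-\|S\|)/(1+\|S\|)$.
\item[(d)] $\min_bQ_S[a,b]=\ip{(1-S^*S)(1+S^*S)^{-1}a}{a}$, which lies between $\frac12\cD_S(a)$ and $\cD_S(a)$.
\item[(e)] $\|b-Sa\|^2\le2Q_S[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_S$ and $\xi=(\alpha,\beta)$. The left side of (a) is $\ip{(1-\Sigma)\xi}{(1+\Sigma)\xi}=\|\xi\|^2-\|\Sigma\xi\|^2$, as claimed.

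We have $J\Sigma J=-\Sigma$, which gives (b). It also shows that the spectrum of $\Sigma$ is symmetric, so that its top is $\|\Sigma\|=\|S\|$. This gives (c).

For (d), write $(a,b)=(1+\Sigma)\xi$, so that $Q_S(a,b)=(\alpha-S^*\beta,\beta-S\alpha)$. At the minimizing $b$ the second component vanishes. Hence $\beta=S\alpha$ and $a=(1+S^*S)\alpha$, and the minimum equals $\ip{(1-S^*S)\alpha}{a}$.

Finally,
\[
\|b-Sa\|^2\le\|a\|^2+\|b\|^2-2\,{\rm Re}\ip{Sa}{b}=\ip{(1-\Sigma)(a,b)}{(a,b)},
\]
and $1-\Sigma\le2Q_S$ because $1+\Sigma\le2$. This proves (e).
\end{proof}

We call two strict contractions \emph{$K$-equivalent}, for $K\ge1$, if $K^{-1}Q_S\le Q_{S'}\le KQ_S$. The self-duality (b) implies that either inequality forces the other.

\begin{lemma}[Comparison]\label{lem:comp}
Let $S,S'$ be strict contractions and $K\ge1$.
\begin{enumerate}
\item[(a)] If $Q_S\le KQ_{S'}$, then $S$ and $S'$ are $K$-equivalent.
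\item[(b)] Suppose that, for all $\alpha,\beta\in H$,
\[
Q_S[\alpha,S'\alpha]\le K\cD_{S'}(\alpha),\qquad Q_S[S'^*\beta,\beta]\le K\cD_{S'^*}(\beta).
\]
Then $S$ and $S'$ are $2K$-equivalent.
\item[(c)] If $S$ and $S'$ are $K$-equivalent, then
\[
\cD_{S'}(a)\le2K\cD_S(a),\qquad\|S'a-Sa\|^2\le2K\cD_S(a).
\]
Moreover, $\|S\|\le\e^{-1}$ implies $\|S'\|\le\e^{-1/\lfloor2K\rfloor}$.
\end{enumerate}
In particular, if two evolutions are $K$-equivalent on every time interval, their dissipation times differ by a factor of at most $2K$.
\end{lemma}

\begin{proof}
Inversion reverses the order of positive operators, so $Q_S\le KQ_{S'}$ gives $Q_{S'}^{-1}\le KQ_S^{-1}$. Conjugating by $J$ yields $Q_{S'}\le KQ_S$, which is (a).

Since $1+\Sigma_{S'}$ is onto, every pair can be written as $(\alpha,S'\alpha)+(S'^*\beta,\beta)$. The hypothesis of (b) and Lemma \ref{lem:cayley}(a), applied to $S'$, then give $Q_S\le2KQ_{S'}$. We conclude by (a).

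The first bound in (c) follows from Lemma \ref{lem:cayley}(d). For the second, parts (e) and (a) of that lemma give
\[
\|Sa-S'a\|^2\le2Q_{S'}[a,Sa]\le2KQ_S[a,Sa]=2K\cD_S(a).
\]
Next, $\frac{1-\sigma}{1+\sigma}=\tanh(\frac12\ln\frac1\sigma)\le\frac12\ln\frac1\sigma$ for $0<\sigma<1$. So if $\|S\|\le\e^{-1}$, Lemma \ref{lem:cayley}(c) gives
\[
\ln\frac1{\|S'\|}\ge\frac{2\tanh(1/2)}{K}\ge\frac{10}{11K}\ge\frac1{\lfloor2K\rfloor}.
\]
The last assertion follows by composing $\lfloor2K\rfloor$ consecutive intervals of length $\tau$.
\end{proof}

\subsection{The exact formula}
The Cayley form of the viscous evolution is the least action needed to connect two states.

\begin{theorem}[Exact formula]\label{thm:exact}
Let $I=[t_0,t_1]$ and $S=S_\nu(t_1,t_0)$. For all $a,b\in H$,
\begin{equation}\label{eq:exact}
Q_S[a,b]=\min\big\{\cE_\nu(g):\ g\in\cW(I),\ g(t_0)=a,\ g(t_1)=b\big\}.
\end{equation}
Consequently, the singular values $\sigma_1\ge\sigma_2\ge\dots$ of $S$ satisfy
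\begin{equation}\label{eq:minmax}
\frac{1-\sigma_k}{1+\sigma_k}=\inf_{\substack{V\subset\cW(I)\\ \dim V=k}}\ \sup_{g\in V\setminus\{0\}}\frac{\cE_\nu(g)}{\|g(t_0)\|^2+\|g(t_1)\|^2},\qquad k\le\dim H,
\end{equation}
and for each datum $a$,
\begin{equation}\label{eq:single}
\tfrac12\cD_S(a)\le\min\big\{\cE_\nu(g):\ g(t_0)=a\big\}\le\cD_S(a).
\end{equation}
\end{theorem}

\begin{proof}
Write $(a,b)=(1+\Sigma_S)\xi$ with $\xi=(\alpha,\beta)$. Let $f$ and $h$ solve
\[
\cT f=-\nu Af,\quad f(t_0)=\alpha,\qquad\qquad \cT h=\nu Ah,\quad h(t_1)=\beta .
\]
Then $g=f+h$ satisfies $\gamma g=(\alpha+S^*\beta,S\alpha+\beta)=(a,b)$. Moreover,
\[
\nu Ag=\cT(h-f),\qquad \nu^{-1}A^{-1}\cT g=h-f .
\]
For any $w\in\cW(I)$, these identities and \eqref{eq:green} give
\begin{equation}\label{eq:key}
\cE_\nu(g,w)=\int_I\big(\ip{\cT(h-f)}{w}+\ip{h-f}{\cT w}\big)\dd t
=\ip{h-f}{w}\Big|_{t_0}^{t_1}=\ip{(1-\Sigma_S)\xi}{\gamma w}.
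\end{equation}
Thus $g$ is $\cE_\nu$-orthogonal to the kernel of $\gamma$, and so it minimizes the action among paths with endpoints $(a,b)$. Taking $w=g$ in \eqref{eq:key} proves \eqref{eq:exact}.

The nonzero eigenvalues of $\Sigma_S$ are the nonzero numbers $\pm\sigma_k$. Hence the $k$-th min-max value of $Q_S$ is $(1-\sigma_k)/(1+\sigma_k)$. As the minimizer depends linearly on $(a,b)$, this gives \eqref{eq:minmax}. Estimate \eqref{eq:single} is Lemma \ref{lem:cayley}(d).
\end{proof}

\subsection{The dissipation time}
We now work on $I=\R$ and set
\[
\Theta(\nu)=\sup_{g\in\cW(\R)\setminus\{0\}}\frac{\|g\|^2_{L^2(\R;H)}}{\nu X(g)^2+\nu^{-1}Y(g)^2}.
\]
A function $\theta:(0,\infty)\to(0,\infty)$ is a \emph{time-scale} if
\begin{equation}\label{eq:scale}
\theta(\kappa)\le\max\{\kappa/\nu,\nu/\kappa\}\,\theta(\nu)\qquad\text{for all }\kappa,\nu>0 .
\end{equation}
Examples are $\nu^{-q}$ with $0\le q\le1$, and $\ln^q(\e^q+1/\nu)$ with $q\ge1$. The function $\Theta$ itself satisfies \eqref{eq:scale}. So, by the next theorem, this condition excludes no behavior that can occur.

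\begin{theorem}[Inviscid characterization]\label{thm:iff}
For every $\nu>0$,
\begin{equation}\label{eq:tauTheta}
\tfrac1{15}\,\tau(\nu)\le\Theta(\nu)\le\tfrac{11}{10}\,\tau(\nu).
\end{equation}
Let $\theta$ be a time-scale, and let $C_1,C_2\in(0,\infty]$ be the best constants in
\begin{align}
\tau(\nu)&\le C_1\theta(\nu)&&\text{for all }\nu>0,\label{eq:C1}\\
\|g\|^2_{L^2(\R;H)}&\le C_2\,X(g)Y(g)\,\theta\big(Y(g)/X(g)\big)&&\text{for all }g\in\cW(\R)\setminus\{0\}.\label{eq:C2}
\end{align}
Then $\frac1{15}C_1\le C_2\le\frac{11}5C_1$.
\end{theorem}

Only small $\nu$ matter in \eqref{eq:C1}. Indeed $\tau(\nu)\le1/(\lambda_1\nu)$ for all $\nu$, while $\theta(\nu)\ge\theta(\nu_0)\nu_0/\nu$ for $\nu\ge\nu_0$.

\begin{proof}
Let $g\in\cW(\R)$ and $\tau=\tau(\nu)$. Apply \eqref{eq:minmax} with $k=1$ on $[t,t+\tau]$, where $\sigma_1\le\e^{-1}$:
\[
\tanh(\tfrac12)\big(\|g(t)\|^2+\|g(t+\tau)\|^2\big)\le\cE_\nu\big(g|_{[t,t+\tau]}\big).
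\]
Integration in $t$ gives $2\tanh(\frac12)\|g\|_{L^2(\R;H)}^2\le\tau\,\cE_\nu(g)$. This is the upper bound in \eqref{eq:tauTheta}.

For the lower bound, let $T<\tau$. There are a time $s$ and a unit vector $a$ with $\|S_\nu(s+T,s)a\|>\e^{-1}$. Put
\[
g(t)=S_\nu(t,s)a\quad(t\ge s),\qquad g(t)=S_\nu(s,t)^*a\quad(t\le s).
\]
By \eqref{eq:energy} and its backward analogue, each half has action $1$. The halves agree at $t=s$, so $g\in\cW(\R)$ and $\cE_\nu(g)=2$. Since $\|g(t)\|>\e^{-1}$ on $[s,s+T]$, we obtain $\Theta(\nu)\ge T/(2\e^2)\ge T/15$.

Now fix $g\ne0$. Then $Y(g)>0$, for otherwise $\|g(t)\|$ would be constant by \eqref{eq:green}. Let $\kappa=Y(g)/X(g)$. We have $\cE_\kappa(g)=2XY$, and hence
\[
\|g\|^2_{L^2(\R;H)}\le2\Theta(\kappa)XY\le\tfrac{11}5C_1\theta(\kappa)XY.
\]
Conversely, for every $\nu$, condition \eqref{eq:scale} gives
\[
XY\theta(\kappa)\le\max\{\nu X^2,\nu^{-1}Y^2\}\,\theta(\nu)\le\cE_\nu(g)\,\theta(\nu).
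\]
Thus $\Theta(\nu)\le C_2\theta(\nu)$, and \eqref{eq:tauTheta} completes the proof.
\end{proof}

For autonomous problems the criterion is a quantitative version of the absence of eigenfunctions in $H^1$.

\begin{corollary}[Steady flows]\label{cor:steady}
If $B$ does not depend on time, then
\begin{equation}\label{eq:steady}
\frac1{\Theta(\nu)}=\inf_{\lambda\in\R,\ \|\phi\|=1}\Big(\nu\|\phi\|_{H^1}^2+\nu^{-1}\|(B+i\lambda)\phi\|^2_{H^{-1}}\Big).
\end{equation}
In particular, for $q\in[0,1)$, we have $\tau(\nu)\lesssim\nu^{-q}$ if and only if
\[
\|\phi\|^2\lesssim\|\phi\|_{H^1}^{1+q}\,\|(B+i\lambda)\phi\|_{H^{-1}}^{1-q}\qquad\text{uniformly in }\phi\in H^1,\ \lambda\in\R.
\]
\end{corollary}

\begin{proof}
Plancherel's theorem in time shows that the left side of \eqref{eq:steady} is at least the right side. For the opposite inequality, test with $g=\chi(t/R)\e^{i\lambda t}\phi$, where $\chi\in C_c^\infty(\R)$, and let $R\to\infty$. The last statement follows by optimizing in $\nu$ in one direction, and by Young's inequality in the other.
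\end{proof}

\subsection{Dependence on the diffusivity}
With $K=\max\{\nu/\nu',\nu'/\nu\}$ we have $\cE_{\nu'}\le K\cE_\nu$. Theorem \ref{thm:exact} and Lemma \ref{lem:comp} therefore give the first statement below.

\begin{corollary}[Faster stirring]\label{cor:amp}
For all $\nu,\nu'>0$,
\[
\tau(\nu')\le2\max\{\nu/\nu',\nu'/\nu\}\,\tau(\nu).
\]
If $c\ge1$, the dissipation time of the accelerated problem $B_c(t)=cB(ct)$ is at most $2\tau(\nu)$.
\end{corollary}

\begin{proof}
After rescaling time, the accelerated problem has dissipation time $c^{-1}\tau(\nu/c)$. Apply the first statement with $\nu'=\nu/c$.
\end{proof}

\begin{remark}\label{rem:defect}
More diffusion can slow down dissipation, by as much as the corollary allows. Take $H=\mathbb C^2$, $A={\rm diag}(1,N^2)$ and $B=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\nu=N^{-2}$, the matrix $\nu A+B$ converges as $N\to\infty$ to one whose eigenvalues have real part $\frac12$, so $\tau=O(1)$. For $\nu=N^{-1}$, the choice $\phi=(1,0)$, $\lambda=0$ in \eqref{eq:steady} gives $\Theta\ge N/2$. Hence the defect $Y$ is essential. A criterion based only on the action of exact inviscid solutions would be monotone in $\nu$.
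\end{remark}

In fact, all diffusivities are governed by one self-adjoint operator. Equip $\cW(I)$ with the scalar product $\cE_1$. Define $P$ by $X(g)^2=\cE_1(Pg,g)$, so that $0\le P\le1$. Neither $P$ nor the adjoint $\gamma^*$ depends on $\nu$.

\begin{theorem}[Spectral representation]\label{thm:stieltjes}
Let $I=[t_0,t_1]$ and $S=S_\nu(t_1,t_0)$. For every $\nu>0$,
\begin{equation}\label{eq:P}
Q_S^{-1}=\gamma\big(\nu P+\nu^{-1}(1-P)\big)^{-1}\gamma^* .
\end{equation}
For each $a\in H$ there is a positive measure $\rho_a$ on $(0,\infty)$, independent of $\nu$, such that
\begin{equation}\label{eq:rho}
\tfrac12\cD_S(a)\le\Big\langle\frac{1-S^*S}{1+S^*S}\,a,a\Big\rangle=\int_0^\infty\frac{2\nu\kappa}{\nu^2+\kappa^2}\,\dd\rho_a(\kappa)\le\cD_S(a).
\end{equation}
\end{theorem}

\begin{proof}
Let $L=\nu P+\nu^{-1}(1-P)$, so that $\cE_\nu(g,w)=\cE_1(Lg,w)$. Identity \eqref{eq:key} says that $Lg=\gamma^*(1-\Sigma_S)\xi$, while $\gamma g=(1+\Sigma_S)\xi$. This is \eqref{eq:P}.

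Now continue the problem past $t_1$ by $B(2t_1-t)=-B(t)$. Its solution operator on $[t_0,2t_1-t_0]$ is $R=S^*S$, and $\Sigma_R(a,-a)=-(Ra,-Ra)$. Therefore
\[
\ip{Q_R^{-1}(a,-a)}{(a,-a)}=2\Big\langle\frac{1-R}{1+R}\,a,a\Big\rangle .
\]
Apply \eqref{eq:P} on the doubled interval, together with the spectral theorem for $P$. We find a finite positive measure $m$ on $[0,1]$, independent of $\nu$, with
\[
\Big\langle\frac{1-R}{1+R}\,a,a\Big\rangle=\int_{[0,1]}\frac{\dd m(p)}{\nu p+\nu^{-1}(1-p)} .
\]
The left side is at most $\|a\|^2$ for every $\nu$, so $m$ has no atom at $0$ or $1$. Let $\rho_a$ be the image of $\dd m(p)/(2\sqrt{p(1-p)})$ under $\kappa=\sqrt{(1-p)/p}$. This gives the equality in \eqref{eq:rho}, and the inequalities are Lemma \ref{lem:cayley}(d).
\end{proof}

\section{Universality for passive scalars}\label{sec:passive}

We return to $H=L^2_0(M)$, $A=-\Delta$ and $B=\uu\cdot\nabla$. The symbols $S_\nu$, $\tau$ and $\cE_\nu$ refer to \eqref{eq:AD}.

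\subsection{Rough and nonlinear diffusion}
Let $\mathsf a(t,x)$ be a measurable real endomorphism of $T_xM$, not necessarily symmetric. Assume that, for some $\Lambda\ge1$ and all vectors $\zeta$,
\begin{equation}\label{eq:ell}
\mathsf a\zeta\cdot\zeta\ge\Lambda^{-1}|\zeta|^2,\qquad|\mathsf a\zeta|\le\Lambda|\zeta| .
\end{equation}
It may depend on $\nu$. Let $S'_\nu$ and $\tau'$ be the solution operator and the dissipation time of
\begin{equation}\label{eq:rough}
\de_tf+\uu\cdot\nabla f=\nu\dv(\mathsf a\nabla f).
\end{equation}

\begin{theorem}\label{thm:rough}
On every time interval, $S_\nu$ and $S'_\nu$ are $2\Lambda^3$-equivalent. In particular, for all $\nu>0$,
\[
(4\Lambda^3)^{-1}\tau(\nu)\le\tau'(\nu)\le4\Lambda^3\tau(\nu).
\]
\end{theorem}

\begin{proof}
Fix the interval and let $f$ solve \eqref{eq:rough} with datum $\alpha$. By \eqref{eq:ell}, $Y(f)\le\nu\Lambda X(f)$, and the energy identity gives $\cD_{S'}(\alpha)\ge2\nu\Lambda^{-1}X(f)^2$. Using $f$ as a competitor in \eqref{eq:exact}, we get
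\[
Q_S[\alpha,S'\alpha]\le(1+\Lambda^2)\,\nu X(f)^2\le\Lambda^3\cD_{S'}(\alpha).
\]
The adjoint equation is $\cT h=-\nu\dv(\mathsf a^{\mathsf T}\nabla h)$, and it yields the same bound for $Q_S[S'^*\beta,\beta]$. Now apply Lemma \ref{lem:comp}.
\end{proof}

The theorem also covers nonlinear diffusions with $\mathsf a=\mathsf a(t,x,f,\nabla f)$ satisfying \eqref{eq:ell}, because each solution solves some linear equation \eqref{eq:rough}. Thus the bounds of \cite{CZDE} hold for all these equations. So does the optimal bound $\tau\lesssim|\ln\nu|$, proved for the Laplacian in \cite{TZ} for contact Anosov flows and in \cite{ELM} for alternating shears.

\subsection{Dependence on the particle flow}
Assume now that $\|\nabla\uu\|_{L^\infty}\le M_1$, and let $\Phi_{s,t}$ be the flow from time $s$ to time $t$.

\begin{theorem}[Lagrangian invariance]\label{thm:lag}
Let $\vv$ be a second Lipschitz divergence-free field, with flow $\Psi_{s,t}$. Suppose that there is a volume-preserving homeomorphism $h$ of $M$ such that
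\[
h_t=\Psi_{0,t}\circ h\circ\Phi_{t,0}
\]
is $L$-bi-Lipschitz for all $t$. Then, for every $\nu$, the dissipation times of $\uu$ and $\vv$ differ by a factor of at most $2L^2$.
\end{theorem}

\begin{proof}
The operators $V(t)\phi=\phi\circ h_t$ are unitary on $H$. They and their inverses have norm at most $L$ on $H^1$ and, by duality, on $H^{-1}$. For smooth $g$, differentiation along particle paths gives
\[
(\de_t+\uu\cdot\nabla)(Vg)=V(\de_t+\vv\cdot\nabla)g .
\]
By density this holds on $\cW(I)$. So the action of $Vg$ for $\uu$ is at most $L^2$ times the action of $g$ for $\vv$. By \eqref{eq:exact} and Lemma \ref{lem:comp}(a), the operator $V(t_1)^{-1}S_\nu(t_1,t_0)V(t_0)$ is $L^2$-equivalent to the solution operator for $\vv$. Lemma \ref{lem:comp}(c) concludes the proof.
\end{proof}

If $\uu$ and $\vv$ are $1$-periodic and have the same period map, the hypothesis holds with $h={\rm id}$, since $h_t$ is then periodic. So for periodic stirring, the order of $\tau$ depends on the period map only.

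\begin{corollary}[Pulsed diffusion]
Consider the recursion $\phi_{j+1}=\e^{\nu\Delta}(\phi_j\circ\Phi_{j+1,j})$. Let $n(\nu)$ be the least number of steps that reduces the norm of every mean-free datum by the factor $\e^{-1}$, from every starting time. Then $n(\nu)$ is comparable to $1+\tau(\nu)$, with constants depending only on $M_1$.
\end{corollary}

\begin{proof}
For $t\in[j,j+1]$ put
\[
f(t)=\big(\e^{\nu(t-j)\Delta}(\phi_j\circ\Phi_{j+1,j})\big)\circ\Phi_{t,j+1}.
\]
Then $f(j)=\phi_j$ for all $j$, and $f$ solves \eqref{eq:rough} with $\mathsf a=(D\Phi_{t,j+1})^{-1}(D\Phi_{t,j+1})^{-\mathsf T}$. This matrix satisfies \eqref{eq:ell} with $\Lambda=\e^{2M_1}$. Since $\tau'-1\le n\le\tau'+1$, the claim follows from Theorem \ref{thm:rough}.
\end{proof}

\subsection{Anomalous dissipation}
No regularity of $\uu$ was used in Section \ref{sec:abs} or in Theorem \ref{thm:rough}. They therefore apply to rough flows, for which dissipation may persist as $\nu\to0$, as in \cite{AV}.

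\begin{corollary}
Let $\uu$ be bounded and divergence-free on $[0,T]\times M$, let $a\in L^2_0(M)$, and let $\mathsf a=\mathsf a_\nu$ satisfy \eqref{eq:ell} with a fixed $\Lambda$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|S_\nu(T,0)a\|\to\|a\|$ as $\nu\to0$.
\item[(ii)] $\|S'_\nu(T,0)a\|\to\|a\|$ as $\nu\to0$.
\item[(iii)] There are $g_\nu\in\cW([0,T])$ with $g_\nu(0)=a$ and $\nu X(g_\nu)^2+\nu^{-1}Y(g_\nu)^2\to0$.
\item[(iv)] $\rho_a([\kappa,2\kappa])\to0$ as $\kappa\to0$.
\end{enumerate}
When they hold, $\|S_\nu(t,0)a-S'_\nu(t,0)a\|\to0$ uniformly for $t\in[0,T]$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:rough} and Lemma \ref{lem:comp}(c) give the equivalence of (i) and (ii), and the last statement. The equivalence with (iii) is \eqref{eq:single}.

The kernel in \eqref{eq:rho} is at least $\frac45$ for $\kappa\in[\nu,2\nu]$. So (i) implies (iv), and $\rho_a([\nu,2\nu])\le\frac54\|a\|^2$ for all $\nu$. Conversely, \eqref{eq:rho} bounds the dissipated energy by
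\[
C\sum_{j\in\Z}2^{-|j|}\rho_a([2^j\nu,2^{j+1}\nu]).
\]
Under (iv), this tends to zero by dominated convergence.
\end{proof}

\section{Degenerate diffusion}\label{sec:deg}

Let $M=\T^d=(\R/2\pi\Z)^d$ and $\|\nabla\uu\|_{L^\infty}\le M_1$. Given an orthogonal projection $\Pi$ of $\R^d$, we consider
\begin{equation}\label{eq:deg}
\de_tf+\uu\cdot\nabla f=\nu\dv(\Pi\nabla f).
\end{equation}
In this section $S'_\nu$ and $\tau'$ refer to \eqref{eq:deg}. If $W$ is a standard Brownian motion in $\R^d$, then
\begin{equation}\label{eq:sde}
S'_\nu(t,s)\phi(x)=\mathbb E\,\phi(Z^x_{t-s}),\qquad Z^x_r=x-\int_0^r\uu(t-\sigma,Z^x_\sigma)\,\dd\sigma+\sqrt{2\nu}\,\Pi W_r .
\end{equation}
For each path of $W$, the map $x\mapsto Z_r^x$ preserves volume and is $\e^{M_1r}$-Lipschitz. The adjoint of $S'_\nu$ is the operator of the same type for the reversed field $-\uu(-t)$. Hence $S'_\nu(t,s)$ is a contraction on $L^2$, and it has norm at most $\e^{M_1(t-s)}$ on $H^1$ and on $H^{-1}$.

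We say that $\uu$ \emph{spreads the diffusion} on an interval $I$, with constants $M_2,c_0>0$, if $\|\nabla^2\uu\|_{L^\infty(I\times\T^d)}\le M_2$ and every solution of
\[
\dot x=\uu(t,x),\qquad\dot k=-D\uu(t,x)^{\mathsf T}k
\]
satisfies
\begin{equation}\label{eq:gram}
\int_I|\Pi k(t)|^2\,\dd t\ge c_0\max_{t\in I}|k(t)|^2 .
\end{equation}
In words, no wave vector stays orthogonal to the diffusing directions. The condition is invariant under time reversal.

For a smooth steady flow, it holds on intervals of any fixed length as soon as the fields ${\rm ad}_{\uu}^{\,j}\zeta$, with $j\ge0$ and $\zeta\in{\rm Ran}\,\Pi$ constant, span $\R^d$ at each point. Indeed, if $\Pi k\equiv0$, then differentiation in time shows that $k$ is orthogonal to all these fields, and compactness gives $c_0$.

\begin{theorem}\label{thm:deg}
Let $\ell\in(0,1]$. Assume that $\uu$ spreads the diffusion, with fixed constants, on all intervals $[j,j+\ell]$ and $[j-\ell,j]$ with $j\in\Z$. There are $K,\nu_0>0$, depending only on $d,\ell,M_1,M_2,c_0$, such that $S_\nu(j,i)$ and $S'_\nu(j,i)$ are $K$-equivalent for all integers $i<j$ and all $\nu\le\nu_0$. In particular,
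\[
(2K+2)^{-1}\big(1+\tau(\nu)\big)\le1+\tau'(\nu)\le(2K+2)\big(1+\tau(\nu)\big).
\]
\end{theorem}

Below, $c$ and $C$ denote positive constants with the same dependence as $K$. The proof compares both evolutions, over one unit of time, with the truncated energy
\[
N_\nu(\phi)=\sum_{k\in\Z^d}\min\{1,\nu|k|^2\}\,|\widehat\phi(k)|^2 .
\]

\begin{lemma}\label{lem:lower}
If $\uu$ spreads the diffusion on $[s,s+\ell]$ and $\nu\le\nu_0$, then
\[
\cD_{S'_\nu(s+\ell,s)}(\phi)\ge cN_\nu(\phi)\qquad\text{for all }\phi\in L^2_0 .
\]
\end{lemma}

\begin{proof}
Since $x\mapsto Z^x_\ell$ preserves volume,
\begin{equation}\label{eq:var}
\cD_{S'_\nu(s+\ell,s)}(\phi)=\int_{\T^d}{\rm Var}\big(\phi(Z^x_\ell)\big)\,\dd x .
\end{equation}
We bound the law of $Z_\ell^x$ from below.

Fix $x$ and work in $\R^d$. Let $F(\omega)$ be the value of $Z_\ell^x$ when $\sqrt{2\nu}\,W$ is replaced in \eqref{eq:sde} by a continuous path $\omega$ starting at $0$. By Gr\"onwall's inequality, $F$ is $C^1$ for the supremum norm, and $\|F'(\omega)-F'(0)\|\le C\|\omega\|_\infty$. Also
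\[
F(0)=\Phi_{s+\ell,s}(x),\qquad F'(0)\omega=\int_0^\ell J_r\Pi\,\dd\omega_r ,
\]
where $J_r$ is the Jacobian matrix of $\Phi_{s+\ell-r,s}$ along the unperturbed trajectory. The integral is defined by parts, since $J_r$ is Lipschitz in $r$.

The wave vector with $k(s)=\zeta$ is $k(s+\ell-r)=J_r^{\mathsf T}\zeta$. So \eqref{eq:gram} shows that the matrix
\[
G=\int_0^\ell J_r\Pi J_r^{\mathsf T}\,\dd r\qquad\text{satisfies}\qquad c_0\le G\le\e^{2M_1}.
\]
Define
\[
\xi=G^{-1/2}F'(0)W,\qquad\eta(r)=\int_0^r\Pi J_\sigma^{\mathsf T}G^{-1/2}\,\dd\sigma,\qquad W'=W-\eta\,\xi .
\]
Then $\xi$ is a standard Gaussian vector and $\mathbb E[W_r\xi^{\mathsf T}]=\eta(r)$, so $W'$ is independent of $\xi$. Moreover $F'(0)\eta=G^{1/2}$ and $F'(0)W'=0$. By Jensen's inequality, $\mathbb E\|W'\|_\infty\le\mathbb E\|W\|_\infty$. Hence $\|W'\|_\infty\le R$ with probability at least $\frac12$, for some $R=R(d)$.

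Condition on such a path $W'$. On the ball $|\xi|\le2c_0^{-1/2}$, the map
\[
\xi\longmapsto\frac{F\big(\sqrt{2\nu}\,(W'+\eta\xi)\big)-F(0)}{\sqrt{2\nu}}
\]
differs from $G^{1/2}\xi$ by at most $C\sqrt\nu$ in $C^1$. For $\nu\le\nu_0$, its image therefore contains the unit ball $B_1$, and its Jacobian is at most $C$. It follows that the law of $(Z^x_\ell-F(0))/\sqrt{2\nu}$ dominates $c$ times the Lebesgue measure on $B_1$. Consequently,
\[
{\rm Var}\big(\phi(Z^x_\ell)\big)\ge c\iint_{B_1\times B_1}\big|\phi(F(0)+\sqrt{2\nu}\,y)-\phi(F(0)+\sqrt{2\nu}\,z)\big|^2\,\dd y\,\dd z .
\]
Insert this in \eqref{eq:var}, and use that $x\mapsto F(0)$ preserves volume. If $\chi$ is the characteristic function of the uniform probability on $B_1$, Plancherel's theorem gives the lower bound
\[
c\sum_k\big(1-|\chi(\sqrt{2\nu}\,k)|^2\big)|\widehat\phi(k)|^2 .
\]
Since $1-|\chi(\zeta)|^2\ge c\min\{1,|\zeta|^2\}$, the lemma follows.
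\end{proof}

The next lemma uses only the Lipschitz bound on $\uu$.

\begin{lemma}\label{lem:upper}
Let $S=S_\nu(s+1,s)$ and $S'=S'_\nu(s+1,s)$. Then
\[
Q_S[\phi,S'\phi]\le CN_\nu(\phi)\qquad\text{for all }\phi\in L^2_0 .
\]
\end{lemma}

\begin{proof}
Take $s=0$, and let $U(t)\psi=\psi\circ\Phi_{t,0}$. This operator has norm at most $\e^{M_1}$ on $H^{\pm1}$ for $t\in[0,1]$. The path $g(t)=(1-t)U(t)\e^{\nu t\Delta}a$ joins $a$ to $0$, and
\[
\cT g=U(t)\big(-1+(1-t)\nu\Delta\big)\e^{\nu t\Delta}a .
\]
Since $\nu\int_0^1\|\e^{\nu t\Delta}a\|_{H^1}^2\dd t\le\frac12\|a\|^2$, its action is at most $C(\|a\|^2+\nu^{-1}\|a\|^2_{H^{-1}})$. Reversing time, we can join $0$ to $b$ at the corresponding cost. So \eqref{eq:exact} gives
\begin{equation}\label{eq:crude}
Q_S[a,b]\le C\big(\|a\|^2+\|b\|^2+\nu^{-1}\|a\|_{H^{-1}}^2+\nu^{-1}\|b\|^2_{H^{-1}}\big).
\end{equation}

Split $\phi=\phi_<+\phi_>$ at the frequency $|k|=\nu^{-1/2}$. Then $\nu^{-1}\|\phi_>\|^2_{H^{-1}}\le\|\phi_>\|^2$, and $S'$ is bounded on $L^2$ and on $H^{-1}$. Therefore \eqref{eq:crude} yields
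\[
Q_S[\phi_>,S'\phi_>]\le C\|\phi_>\|^2 .
\]
For the low frequencies, use the path $g(t)=S'_\nu(t,0)\phi_<$. It satisfies $\|g\|_{H^1}\le\e^{M_1}\|\phi_<\|_{H^1}$ and $\|\cT g\|_{H^{-1}}\le\nu\|g\|_{H^1}$. Hence
\[
Q_S[\phi_<,S'\phi_<]\le C\nu\|\phi_<\|^2_{H^1}.
\]
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
By Lemma \ref{lem:lower} and the Poincar\'e inequality, $S'_\nu(j,i)$ is a strict contraction. Fix $\alpha\in L_0^2$ and put $f_l=S'_\nu(l,i)\alpha$ for $i\le l\le j$. We concatenate the minimizing paths in \eqref{eq:exact} and apply the two lemmas:
\begin{align*}
Q_{S_\nu(j,i)}[\alpha,f_j]&\le\sum_{l=i}^{j-1}Q_{S_\nu(l+1,l)}[f_l,f_{l+1}]\le C\sum_{l=i}^{j-1}N_\nu(f_l)\\
&\le C\sum_{l=i}^{j-1}\big(\|f_l\|^2-\|f_{l+1}\|^2\big)=C\,\cD_{S'_\nu(j,i)}(\alpha).
\end{align*}
The action and the hypotheses are invariant under time reversal, so the same argument applies to the adjoint. Lemma \ref{lem:comp}(b) now gives the $K$-equivalence.

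Let $n=\lceil\tau\rceil$. By Lemma \ref{lem:comp}(c), $\|S'_\nu(j+n\lfloor2K\rfloor,j)\|\le\e^{-1}$ for every integer $j$. Thus $\tau'\le2K(\tau+1)+1$. Exchanging the roles of the two evolutions gives the other bound.
\end{proof}

Under the hypothesis of Theorem \ref{thm:deg}, the bounds of \cite{CZDE} in terms of mixing rates therefore hold for \eqref{eq:deg}. The optimal time-scale can be reached as well.

\begin{corollary}\label{cor:oneD}
There is a time-periodic divergence-free field $\uu\in L^\infty_tW^{1,\infty}(\T^2)$ such that the dissipation time of
\[
\de_tf+\uu\cdot\nabla f=\nu\de_y^2f
\]
satisfies $c|\ln\nu|\le\tau'(\nu)\le C|\ln\nu|$ for all small $\nu$.
\end{corollary}

\begin{proof}
Elgindi, Liss and Mattingly \cite{ELM} constructed a $1$-periodic divergence-free field $\vv$ on $\T^2$, Lipschitz in space, whose dissipation time for the full Laplacian is $O(|\ln\nu|)$.

Define a $1$-periodic field $\uu$ as follows. On $[\frac13,\frac23]$, let $\uu(t)=3\vv(3t-1)$. On each of $[0,\frac13]$ and $[\frac23,1]$, apply the four shears
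\[
(\sin y,0),\qquad(-\sin y,0),\qquad(\cos y,0),\qquad(-\cos y,0)
\]
in this order, for a time $\frac1{12}$ each. The shears cancel, so $\uu$ and $\vv$ have the same period map. By Theorem \ref{thm:lag}, $\tau(\nu)=O(|\ln\nu|)$ for $\uu$.

On the two outer intervals, $y$ and $k_1$ are constant, while $k_2$ is piecewise affine with slopes $\pm k_1\cos y$ and $\pm k_1\sin y$. So $k_2\equiv0$ forces $k=0$, and \eqref{eq:gram} follows by compactness. Theorem \ref{thm:deg}, with $\ell=\frac13$, gives the upper bound.

For the lower bound, fix a smooth mean-free datum $a\neq0$. Then $\|S'_\nu(t,0)a\|_{H^1}\le\e^{M_1t}\|a\|_{H^1}$, so the energy dissipated by time $t$ is at most $C\nu\e^{2M_1t}\|a\|_{H^1}^2$. This can be a fixed fraction of $\|a\|^2$ only if $t\ge c|\ln\nu|$.
\end{proof}

\end{document}
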